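# Breaking the 3/2 barrier for symmetric submodular and hypergraph multiway partition

Claude

*Autonomous unpublished manuscript*

## Abstract

Since 2011, the best approximation ratio for Symmetric Submodular Multiway Partition with $k$ terminals has been $3/2-1/k$. No constant below $3/2$ was known even for hypergraph cut functions. We give a deterministic polynomial-time $1.46$-approximation for every symmetric submodular function. The same algorithm improves the ratio for monotone submodular functions from $4/3$ to $1.303$, and achieves $1.482$ for all posimodular submodular functions.

Following the approach of Sharma and Vondrák to Multiway Cut, we mix single-threshold rounding with schemes whose thresholds are conditionally independent. Their analysis works edge by edge. We develop a substitute that works for an arbitrary submodular function. All calculations can be checked by hand.

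## 1. Introduction

In *Submodular Multiway Partition* we are given a value oracle for a submodular function $f:2^V\to\mathbb Q_{\ge0}$ and distinct terminals $s_1,\dots,s_k\in V$, with $k\ge2$. We seek a partition $(P_1,\dots,P_k)$ of $V$ with $s_i\in P_i$ that minimizes $\sum_i f(P_i)$. The function $f$ is

- *symmetric* if $f(S)=f(V\setminus S)$ for all $S$;
- *monotone* if $f(S)\le f(S')$ whenever $S\subseteq S'$;
- *posimodular* if $f(S)+f(S')\ge f(S\setminus S')+f(S'\setminus S)$ for all $S,S'$.

Symmetric submodular functions, monotone functions, and their sums are posimodular. *Hypergraph Multiway Partition* is the symmetric case in which $f$ is the cut function of a weighted hypergraph. For graphs it is Multiway Cut.

For $z\in\mathbb R_{\ge0}^V$ and $f(\emptyset)=0$, the Lovász extension is $\hat f(z)=\int_0^\infty f(\{v:z(v)>u\})\,du$. The *Lovász relaxation* is

$$\min\ \sum_{i=1}^k\hat f(x_i)\qquad\text{subject to}\qquad x_i\in\mathbb R^V_{\ge0},\quad \sum_i x_i=\mathbf 1,\quad x_i(s_i)=1 .$$

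It can be solved in time polynomial in $|V|$ and the bit length of the values of $f$ [3, 4].

### Previous results

Zhao, Nagamochi and Ibaraki [12] gave a $(2-2/k)$-approximation for symmetric functions and for monotone functions. Ene, Vondrák and Wu [6] achieved $2-2/k$ for all submodular functions and proved it optimal in the value-oracle model. I know of no better published bound for posimodular functions.

Chekuri and Ene obtained $3/2-1/k$, first for hypergraphs [3] and then for all symmetric functions [4]. Their algorithm uses one common threshold for all terminals. This is still the guarantee quoted in recent work [1, 7]. The best oracle lower bound is about $1.268$ [6].

For graphs, mixtures of rounding schemes do much better: $1.3438$ by Karger et al. [8], $1.2965$ by Sharma and Vondrák [10], and now $1.2787$ by Brakensiek et al. [2]. Ene and Nguyễn [5] asked whether the single threshold is the only route for hypergraphs. They obtained $4/3$ for 3-uniform hypergraphs. They also showed that on general hypergraphs, exponential clocks and Kleinberg–Tardos rounding have ratio $\Omega(\sqrt k)$. Whether $3/2$ can be beaten was left open.

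For monotone functions, Bi, Chandrasekaran and Joshi [1] proved an upper bound of $4/3$, also with a single threshold, and an oracle lower bound of $10/9$.

### New result

**Theorem 1.** Let $f$ be a nonnegative submodular function. There is a deterministic polynomial-time algorithm that rounds any feasible solution of the Lovász relaxation of value $L$ to a feasible partition of cost at most $\alpha L$, where $\alpha$ is as follows.

| Class of $f$ | Previous ratio | New ratio $\alpha$ |
|---|---|---|
| symmetric, including all hypergraph cut functions | $3/2-1/k$ | $200/137<1.46$ |
| monotone | $4/3$ | $125/96<1.303$ |
| posimodular | $2-2/k$ | $40/27<1.482$ |

Thus neither the approximability threshold nor the integrality gap of the symmetric problem is $3/2$. The new ratios do not depend on $k$. In the symmetric case, the new ratio is smaller than $3/2-1/k$ for every $k\ge25$. I do not claim that these constants are optimal.

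### The idea

Sharma and Vondrák [10] find the points of the simplex where equal thresholds perform worst, and mix in a scheme with unequal thresholds that is cheaper there. Their characterization of pairwise realizable distributions says which schemes to try: first draw a distribution, then draw the thresholds independently from it. We follow this plan, using distributions supported on two values.

Consider a star with three unit edges, terminals at the leaves, and its center at $(\frac13,\frac13,\frac13)$. Here $L=4$. The analysis of [4] pays for each threshold set and for the set left uncovered. This payment is $6$ for every common threshold. Now give each terminal, independently, a threshold below $1/3$ with probability $1/4$ and a threshold above $1/3$ otherwise. The expected payment drops to $\frac{15}4+3(\frac34)^3<5.02$.

The difficulty is that a general $f$ has no edges on which to repeat this calculation. We instead put weights on the elements so that the uncovered sets of single-threshold rounding are priced exactly. Other sets may cost more than their weight. Lemmas 4 and 5 show that the part of $L$ coming from small thresholds pays for this excess. What remains is an inequality about a single point of the simplex, which plays the role of the cut-density bound in [10].

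## 2. The algorithm

Throughout, $f$ is nonnegative, submodular and posimodular. Posimodularity with $S=S'$ gives $f(S)\ge f(\emptyset)$. Subtracting $f(\emptyset)$ from $f$ lowers the fractional and integral costs by the same amount, so we assume $f(\emptyset)=0$. Nonnegativity and submodularity give subadditivity: $f(S\cup S')\le f(S)+f(S')$.

We use polynomial-time submodular minimization and two standard properties of the Lovász extension (see [9]). For nonnegative vectors $z,z'$,

$$\hat f(z+z')\le\hat f(z)+\hat f(z'),\tag{1}$$

$$\hat f(\max(z,z'))+\hat f(\min(z,z'))\le\hat f(z)+\hat f(z').\tag{2}$$

Maxima and minima are pointwise. By repeated use of (2), sorting a list of vectors pointwise does not increase the sum of their $\hat f$-values.

Let $N$ be the set of nonterminals. For $S\subseteq N$, define the monotone closure

$$F(S)=\min\{f(S'):S\subseteq S'\subseteq N\}.$$

Similar closures are used in [7]. The function $F$ is monotone, $F(\emptyset)=0$, and $F\le f$. It is submodular: apply submodularity of $f$ to two minimizers. Both $F(S)$ and a minimizer can be found in polynomial time.

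Fix a feasible solution $x$ of value $L$. For $0\le\theta<1$, put

$$A_i(\theta)=\{v:x_i(v)>\theta\},\qquad g(\theta)=\sum_i f(A_i(\theta)).$$

Then $L=\int_0^1 g$, and $s_i$ is the only terminal in $A_i(\theta)$.

For $I\subseteq[k]$ and $0\le\theta'\le\theta<1$, give the labels in $I$ the threshold $\theta'$ and all other labels the threshold $\theta$. Let $U(I,\theta',\theta)\subseteq N$ consist of the elements in none of the $k$ resulting sets. Define

$$\operatorname{cost}(I,\theta',\theta)=\sum_{i\in I}f(A_i(\theta'))+\sum_{i\notin I}f(A_i(\theta))+F(U(I,\theta',\theta)).$$

**Lemma 2.** A feasible partition of cost at most $\operatorname{cost}(I,\theta',\theta)$ can be found in polynomial time.

*Proof.* Take a set attaining $F(U(I,\theta',\theta))$ and add it to the set of label 1. The $k$ sets now cover $V$, and each contains only its own terminal. By subadditivity, their total cost is at most $\operatorname{cost}(I,\theta',\theta)$.

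Now uncross as in [4, 11]. If two of the sets $S,S'$ intersect, posimodularity gives $f(S\setminus S')\le f(S)$ or $f(S'\setminus S)\le f(S')$. Make the corresponding replacement. This preserves the union and the terminals. Sets only shrink, so each pair is treated at most once. ∎

From now on, a *random* $I$ contains each label with probability $1/4$, and these events are 4-wise independent. Such a distribution can have support of size $O(k^4)$. Evaluate a random polynomial of degree at most 3 at $k$ distinct points of a field of size $2^h\ge\max(k,4)$, with $h$ minimal, and put $i\in I$ when the $i$th value lies in a fixed quarter of the field.

**Algorithm.** Minimize $\operatorname{cost}(I,\theta',\theta)$ over all $I$ in this support and all $0\le\theta'\le\theta<1$. Apply Lemma 2 to the minimizer.

Only thresholds equal to $0$ or to some $x_i(v)<1$ need to be tried, so the running time is polynomial. Let $c$ be the minimum found. We must show that $c\le\alpha L$.

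## 3. A substitute for edge-by-edge analysis

### Weights

Let

$$m(v)=\max_i x_i(v),\qquad R_\theta=\{v:m(v)\le\theta\}\quad(0\le\theta<1).$$

So $R_\theta\subseteq N$ is the set left uncovered by the common threshold $\theta$. Order $N$ as $v_1,v_2,\dots$ by nondecreasing $m$, and take Edmonds' greedy vector

$$q(v_j)=F(\{v_1,\dots,v_j\})-F(\{v_1,\dots,v_{j-1}\})\ \ge0 .$$

Write $q(S)=\sum_{v\in S}q(v)$ and $\langle q,z\rangle=\sum_{v\in N}q(v)z(v)$. The *excess* of $S\subseteq N$ is

$$D(S)=F(S)-q(S).$$

**Lemma 3.** For all $S\subseteq N$ and $0\le\theta<1$, we have $F(R_\theta)=q(R_\theta)$, $D(S)\ge0$, and

$$F(S\cap R_\theta)\le q(S\cap R_\theta)+D(S).$$

*Proof.* The set $R_\theta$ is a prefix of the order, so $q(R_\theta)$ telescopes to $F(R_\theta)$. For $v_j\in S$, submodularity bounds $q(v_j)$ by the marginal value of $v_j$ with respect to $S\cap\{v_1,\dots,v_{j-1}\}$. Summing gives $q(S)\le F(S)$. Finally,

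$$F(S\cap R_\theta)\le F(S)+F(R_\theta)-F(S\cup R_\theta)\le F(S)+q(R_\theta)-q(S\cup R_\theta),$$

and the right side equals $D(S)+q(S\cap R_\theta)$. ∎

Taking $\theta'=\theta$ in the definition of $c$ gives

$$c\le g(\theta)+q(R_\theta).\tag{3}$$

### Small thresholds pay for the excess

Fix $\beta\in(0,1/4)$. Define

$$y_i=\min(x_i,\beta),\qquad \Omega=\sum_i y_i-\min(m,\beta).$$

Thus $\Omega(v)$ is the sum of the numbers $y_i(v)$ after the largest is deleted.

For $I\subseteq[k]$, define $\Phi_I(v)$ by the following steps.

1. From $y_1(v),\dots,y_k(v)$, delete a largest entry among those indexed by $I$. Delete nothing if $I=\emptyset$.
2. Delete a largest remaining entry.
3. Let $\Phi_I(v)$ be the sum of the entries that are left.

A terminal has only one nonzero entry, so $\Omega$ and $\Phi_I$ vanish on terminals. For $u>0$, put

$$Z_I(u)=\{v:\Phi_I(v)\ge u\}\subseteq N .$$

The next lemma refines the main inequality of [4]. Its proof builds on the proof of that inequality given in [6].

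**Lemma 4.** For every $I\subseteq[k]$,

$$\int_0^\beta g\ \ge\ \hat f(\min(m,\beta))+\langle q,\Omega\rangle+\int_0^\infty D(Z_I(u))\,du .$$

*Proof.* The left side equals $\sum_i\hat f(y_i)$. Sort the vectors $y_i$, $i\in I$, pointwise and set aside the largest, $a$. If $I=\emptyset$, let $a=0$. Sort all remaining vectors pointwise and set aside the largest, $b$. The vectors left over sum to $\Phi_I$. By (1) and (2),

$$\sum_i\hat f(y_i)\ \ge\ \hat f(a)+\hat f(b)+\hat f(\Phi_I)\ \ge\ \hat f(\max(a,b))+\hat f(\min(a,b))+\hat f(\Phi_I).$$

We have $\max(a,b)=\min(m,\beta)$, and hence $\min(a,b)=\Omega-\Phi_I$.

If $z\ge0$ vanishes on terminals, then $f\ge F=q+D$ on its positive level sets. Therefore

$$\hat f(z)\ge\langle q,z\rangle+\int_0^\infty D(\{z\ge u\})\,du .$$

Apply this to $\Phi_I$ and to $\Omega-\Phi_I$, dropping the nonnegative integral in the second case. ∎

The sets $Z_I(u)$ are useful because they contain the uncovered sets.

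**Lemma 5.** Let $j\ge2$ be an integer. Suppose that $0<t\le\beta\le\theta'\le\theta$ and

$$(j-1)\theta+\theta'+t\le1.\tag{4}$$

Then $U(I,\theta',\theta)\subseteq Z_I((j-2)\beta+t)\cap R_\theta$.

*Proof.* Let $v$ be uncovered. All its coordinates $x_i(v)$ are at most $\theta$, so $v\in R_\theta$. Those indexed by $I$ are at most $\theta'$.

Consider the coordinates $x_i(v)$ whose indices survive the deletions defining $\Phi_I(v)$. They sum to at least $1-\theta-\theta'\ge(j-2)\theta+t$. Suppose that $h$ of them are at least $\beta$.

If $h\ge j-1$, then $\Phi_I(v)\ge(j-1)\beta\ge(j-2)\beta+t$.

If $h\le j-2$, the surviving coordinates below $\beta$ sum to at least $(j-2-h)\theta+t$. Hence

$$\Phi_I(v)\ge h\beta+(j-2-h)\theta+t\ge(j-2)\beta+t.\qquad∎$$

## 4. The mixture

We split $[0,1]$, up to endpoints, into three parts: $[0,\beta]$, $\Gamma$ and $B$. We then bound the integral of $g$ over each part from below. Inside $\Gamma$ we use single thresholds and two schemes with unequal thresholds, indexed by $j\in\{r,r+1\}$. The parameters below are used only in the analysis.

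| | symmetric | monotone | posimodular |
|---|---|---|---|
| $\beta$ | $0.13$ | $0.232$ | $0.1625$ |
| $\Gamma$ | $[\beta,\frac12]\cup[1-\beta,1]$ | $[\beta,1]$ | $[\beta,1-2\beta]$ |
| $B$ | $[\frac12,1-\beta]$ | $\emptyset$ | $[1-2\beta,1]$ |
| $r$ | $3$ | $2$ | $2$ |
| $\mu_r$ | $0.112$ | $0.192$ | $0.068$ |
| $\mu_{r+1}$ | $0.044$ | $0.060$ | $0.104$ |
| $d=(\mu_r+\mu_{r+1})/4$ | $0.039$ | $0.063$ | $0.043$ |
| $C=\lvert\Gamma\rvert+\lvert B\rvert/2$ | $0.685$ | $0.768$ | $0.675$ |

Here $|\cdot|$ denotes length. In each case $C=1/\alpha$, so our goal is $L\ge Cc$.

### The interval $B$

Define $\eta=0$ in the symmetric case, $\eta=\min(m,\beta)$ in the monotone case, and $\eta=-\max(\beta-m,0)$ in the posimodular case.

**Lemma 6.** $\displaystyle\int_B g+\hat f(\min(m,\beta))\ge\frac{|B|}2\,c+\langle q,\eta\rangle$.

*Proof.* Subadditivity, followed by posimodularity for the pair $V$ and $V\setminus R_\theta$, gives

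$$g(\theta)\ge f(V\setminus R_\theta)\ge f(R_\theta)-f(V)\ge q(R_\theta)-f(V).$$

Together with (3), this gives $2g(\theta)\ge c-f(V)$. It therefore suffices to prove

$$\hat f(\min(m,\beta))=\int_0^\beta f(V\setminus R_\theta)\,d\theta\ \ge\ \frac{|B|}2f(V)+\langle q,\eta\rangle .$$

In the symmetric case $f(V)=0$, so the right side is zero.

In the monotone case $B=\emptyset$ and $f(V\setminus R_\theta)\ge f(N\setminus R_\theta)\ge q(N\setminus R_\theta)$. Integrate over $[0,\beta]$.

In the posimodular case $|B|/2=\beta$. The set $V\setminus R_\theta$ and a set attaining $F(R_\theta)$ together cover $V$. Hence $f(V\setminus R_\theta)\ge f(V)-q(R_\theta)$. Again integrate over $[0,\beta]$. ∎

### The two schemes

Let $p=3/4$, $b_{r+1}=\beta$ and $b_r=\beta+\mu_{r+1}/4$. For $j\in\{r,r+1\}$, *scheme $j$* draws $t$ uniformly from $(0,\mu_j]$ and, independently, a random $I$. It uses the thresholds

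$$\theta'_j(t)=b_j+\frac t4,\qquad \theta_j(t)=\frac1j+p(\mu_j-t).$$

Scheme $j$ is designed to be cheap at points with $j$ coordinates equal to $1/j$. Its thresholds range over

$$K'_j=[b_j,\ b_j+\mu_j/4]\qquad\text{and}\qquad K_j=[1/j,\ \tau_j],\quad\text{where }\tau_j=1/j+p\mu_j .$$

In each case, the four intervals lie in $\Gamma$ and have disjoint interiors. Also $\mu_j\le\beta\le\theta'_j(t)\le\theta_j(t)$. The left side of (4) is affine in $t$, so the following endpoint values verify (4). The last three columns are rounded up.

| case | $j$ | $b_j$ | $\tau_j$ | left side of (4), $t=0$ | left side of (4), $t=\mu_j$ |
|---|---|---|---|---|---|
| symmetric | 3 | 0.141 | 0.4174 | 0.976 | 0.948 |
| symmetric | 4 | 0.13 | 0.283 | 0.979 | 0.935 |
| monotone | 2 | 0.247 | 0.644 | 0.891 | 0.987 |
| monotone | 3 | 0.232 | 0.3784 | 0.989 | 0.974 |
| posimodular | 2 | 0.1885 | 0.551 | 0.740 | 0.774 |
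| posimodular | 3 | 0.1625 | 0.4114 | 0.986 | 0.960 |

For $v\in N$, define

$$\lambda_j(v)=\int_0^{\mu_j}\mathbf 1[m(v)\le\theta_j(t)]\,dt,$$

$$w_j(v)=\int_0^{\mu_j}\mathbf 1[m(v)\le\theta_j(t)]\ \Pr_I\big[\Phi_I(v)\ge(j-2)\beta+t\big]\,dt,$$

$$e_j=w_j-p\lambda_j,\qquad e=e_r+e_{r+1},\qquad \ell(v)=\big|\Gamma\cap[m(v),1]\big| .$$

**Proposition 7.** $L\ge Cc+\langle q,\ \Omega+\eta-\ell-e\rangle$.

*Proof.* Fix $j$ and $t$, and write $Z=Z_I((j-2)\beta+t)$. Lemma 5, monotonicity of $F$ and Lemma 3 give

$$F\big(U(I,\theta'_j(t),\theta_j(t))\big)\le q(Z\cap R_{\theta_j(t)})+D(Z).$$

Since $c$ is at most the expected cost over $I$,

$$c\le\tfrac14 g(\theta'_j(t))+\tfrac34 g(\theta_j(t))+\mathbb E_I\,q(Z\cap R_{\theta_j(t)})+\mathbb E_I D(Z).$$

Integrating over $t\in(0,\mu_j]$ and changing variables yields

$$\int_{K_j\cup K'_j}g\ \ge\ \mu_jc-\langle q,w_j\rangle-\mathbb E_I\int_{(j-2)\beta}^{(j-2)\beta+\mu_j}D(Z_I(u))\,du.\tag{5}$$

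Let $\Gamma_0$ be $\Gamma$ with the four intervals removed. Then $|\Gamma_0|=|\Gamma|-\mu_r-\mu_{r+1}$. Since $|K_j\cap[m(v),1]|=p\lambda_j(v)$, we have

$$|\Gamma_0\cap[m(v),1]|\le\ell(v)-p\lambda_r(v)-p\lambda_{r+1}(v).$$

Integrating (3) over $\Gamma_0$ and using $q\ge0$ gives

$$\int_{\Gamma_0}g\ \ge\ |\Gamma_0|\,c-\langle q,\ \ell-p\lambda_r-p\lambda_{r+1}\rangle.\tag{6}$$

The ranges of $u$ in (5) for $j=r$ and $j=r+1$ do not overlap, because $\mu_r\le\beta$. Since $D\ge0$, adding both instances of (5) to (6) gives

$$\int_\Gamma g\ \ge\ |\Gamma|\,c-\langle q,\ell+e\rangle-\mathbb E_I\int_0^\infty D(Z_I(u))\,du .$$

Now add Lemma 6 and the expectation over $I$ of Lemma 4. The excess terms cancel, as do the terms $\hat f(\min(m,\beta))$. What is left is the claimed inequality. ∎

## 5. The pointwise inequality

It remains to prove the following statement, which does not involve $f$.

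**Proposition 8.** At every $v\in N$, we have $\Omega+\eta\ge\ell+e$.

Fix $v$ and drop it from the notation. Call a coordinate $x_i$ *big* if $x_i\ge\beta$. Let $n$ be the number of big coordinates and $\sigma$ the sum of the other coordinates. Then

$$\sigma\ge\max(0,\ 1-nm).\tag{7}$$

Define the *gain* of scheme $j$ as $G_j=(p-p^j)\mu_j$. Explicitly,

$$G_2=\tfrac3{16}\mu_2,\qquad G_3=\tfrac{21}{64}\mu_3,\qquad G_4=\tfrac{111}{256}\mu_4 .$$

**Lemma 9.** Let $j\in\{r,r+1\}$.

(a) We have $e_j\le\mu_j/4$, and hence $e\le d$. If $m\ge\tau_j$, then $e_j=0$.

(b) If $n=j$, then $m+\sigma-e_j\ge 1/j+G_j$.

*Proof.* Part (a) holds because $0\le w_j\le\lambda_j\le\mu_j$, and $\lambda_j=0$ when $m\ge\tau_j$.

For (b), note that $j\le4$. By 4-wise independence, $I$ contains the index of a big coordinate with probability $1-p^j$. In that event both deleted entries equal $\beta$, so $\Phi_I=(j-2)\beta+\sigma$. The inequality $\Phi_I\ge(j-2)\beta+t$ then requires $t\le\sigma$. Thus $w_j\le p^j\lambda_j+(1-p^j)\sigma$, and

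$$m+\sigma-e_j\ \ge\ m+p^j\sigma+(p-p^j)\lambda_j .$$

Suppose $m\le1/j$. Then $\lambda_j=\mu_j$. We have $p^j\ge1/j$ for $j=2,3,4$, so (7) gives $p^j\sigma\ge1/j-m$. The claim follows.

Suppose $m>1/j$. Then $\lambda_j\ge\mu_j-(m-1/j)/p$, so $(p-p^j)\lambda_j\ge G_j-(m-1/j)$. The claim follows again. ∎

*Proof of Proposition 8.* We first treat the extreme values of $m$.

If $m<\beta$, then $\Omega=1-m$ and $\ell+e\le|\Gamma|+d$. In the symmetric, monotone and posimodular cases respectively, $\Omega+\eta$ is at least $0.87$, $1$ and $0.8375$. The corresponding values of $|\Gamma|+d$ are $0.539$, $0.831$ and $0.5555$.

In the symmetric case with $m>1/2$, we have $e=0$ and $\ell=\min(\beta,1-m)$. The coordinates other than the largest sum to $1-m$, so $\Omega\ge\ell$.

In the posimodular case with $m>1-2\beta$, we have $e=\ell=\eta=0$.

In all remaining situations $n\ge1$ and $\Omega=(n-1)\beta+\sigma$. In the three cases respectively, the pair $(\ell,\eta)$ equals

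$$(\tfrac12+\beta-m,\ 0),\qquad(1-m,\ \beta),\qquad(1-2\beta-m,\ 0).$$

The desired inequality is therefore

$$W:=n\beta+m+\sigma-e\ \ge\ \kappa,$$

where $\kappa=\frac12+2\beta$, $\kappa=1$ and $\kappa=1-\beta$, respectively. We distinguish cases by $n$.

1. **$n=1$.** Here $m+\sigma=1$ and $e\le d$.
2. **$n=r$ and $m\ge\tau_{r+1}$.** Here $e_{r+1}=0$, and Lemma 9(b) applies with $j=r$.
3. **$n=r$ and $m<\tau_{r+1}$.** By (7), $m+\sigma\ge1-(r-1)\tau_{r+1}$. Also $e\le d$.
4. **$n=r+1$.** Lemma 9(b) applies with $j=r+1$, and $e_r\le\mu_r/4$.
5. **$n\ge r+2$.** By (7), $m+\sigma\ge m+\sigma/n\ge1/n$. Also $e\le d$. The sequence $n\beta+1/n$ increases for $n\ge4$, because $\beta>1/20$.

These observations give the following lower bounds on $W$. Entries are exact or rounded down.

| | Lower bound on $W$ | symmetric | monotone | posimodular |
|---|---|---|---|---|
| 1 | $1+\beta-d$ | 1.091 | 1.169 | 1.1195 |
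| 2 | $r\beta+\frac1r+G_r$ | 0.76008 | 1 | 0.83775 |
| 3 | $r\beta+1-(r-1)\tau_{r+1}-d$ | 0.785 | 1.022 | 0.870 |
| 4 | $(r+1)\beta+\frac1{r+1}+G_{r+1}-\frac{\mu_r}4$ | 0.761 | 1.001 | 0.8379 |
| 5 | $(r+2)\beta+\frac1{r+2}-d$ | 0.811 | 1.115 | 0.857 |
| | **required value $\kappa$** | **0.76** | **1** | **0.8375** |

The only case not yet covered is $n=2$ for symmetric $f$, where $r=3$. Here $m\le1/2$, and (7) gives $m+\sigma\ge1-m$. If $m\ge\tau_3$, then $e=0$ and $W\ge2\beta+\frac12=\kappa$. Otherwise $W\ge2\beta+1-\tau_3-d>0.8>\kappa$. ∎

**Proof of Theorem 1.** Since $q\ge0$, Propositions 7 and 8 give $L\ge Cc$. By Lemma 2, the algorithm returns a feasible partition of cost at most $c\le L/C$. The three values of $1/C$ are $200/137$, $125/96$ and $40/27$. ∎

Applying Theorem 1 to an optimal solution of the relaxation gives the stated approximation ratios. Together with the lower bounds of [6] and [1], it places the optimal value-oracle ratio between about $1.268$ and $1.46$ for symmetric functions, and between $10/9$ and $1.303$ for monotone functions. The exact values remain open.
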